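\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Pnu}{\mathbf{P}_\nu}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ind}[1]{\mathbf{1}_{\left\{#1\right\}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
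\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bU}{\overline{\mathcal{U}}}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\epsilon}{\varepsilon}

\title{A sharp ergodic theorem for the extremal process of the branching random walk and its genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mallein \cite{Mal18} proved that the extremal process of a branching random walk, in which every particle is recorded together with its label in the genealogical tree, converges in law to a decorated Poisson point process with random intensity. We show, under the same assumptions, that this limit law is observed along a single realization: the empirical distribution of the extremal processes converges almost surely, along every deterministic sequence of generations. We also determine all the sequences of time intervals over which one can average. If their lengths $L_i$ tend to infinity, almost sure convergence holds if and only if $\sum L_i^{-1/2}$ is finite over every subfamily of disjoint intervals. We then apply these results to the supercritical Gibbs measure and to the overlap.
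\end{abstract}

\section{Introduction}

Consider a population on the real line that starts from one particle at the origin. In each generation, every particle is replaced by its children, whose displacements from their parent form an independent copy of a fixed point process. This is a branching random walk. We write $V(u)$ for the position of a particle $u$, $|u|$ for its generation, $\calF_n$ for the $\sigma$-field of the first $n$ generations, and $\calS$ for the event that no generation is empty.

We work with a supercritical process in the boundary case:
\begin{equation}
  \label{eqn:boundary}
  \E\Big( \sum_{|u|=1} 1 \Big) > 1, \qquad \E\Big( \sum_{|u|=1} e^{-V(u)} \Big) = 1, \qquad \E\Big( \sum_{|u|=1} V(u)e^{-V(u)} \Big) = 0.
\end{equation}
A particle may have infinitely many children. With $X = \sum_{|u|=1} e^{-V(u)}$ and $\tilde{X} = \sum_{|u|=1} V(u)_+ e^{-V(u)}$, we require
\begin{equation}
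  \label{eqn:integrability}
  \sigma^2 := \E\Big( \sum_{|u|=1} V(u)^2 e^{-V(u)} \Big) \in (0,\infty), \qquad \E\big( X \log_+^2 (X + \tilde{X}) \big) < \infty.
\end{equation}
By \cite[Lemma A.1]{Mal18}, the last condition can be replaced by
\begin{equation}
  \label{eqn:aidekon}
  \E\big( X \log_+^2 X + \tilde{X} \log_+ \tilde{X} \big) < \infty.
\end{equation}
Finally, the reproduction law is non-lattice: no set $a + b\mathbb{Z}$ a.s.\ contains all the displacements. \emph{These assumptions are in force in every statement below, and no other is made.}

The martingales $W_n = \sum_{|u|=n} e^{-V(u)}$ and $Z_n = \sum_{|u|=n} V(u)e^{-V(u)}$ converge a.s., the first to $0$ and the second to a variable $Z_\infty$ that is positive on $\calS$, see \cite{Aid13}. Chen \cite{Che15} showed that \eqref{eqn:aidekon} is necessary for this positivity. Since $W_n \to 0$, the minimal position $M_n = \min_{|u|=n} V(u)$ tends to $+\infty$ a.s. Set $m_n = \frac32 \log n$ and $m_0=0$. Aïdékon \cite{Aid13} proved that $M_n - m_n$ converges in law on $\calS$, and Madaule \cite{Mad17} extended this to the point measure of the positions. Mallein \cite{Mal18} added the genealogy, by considering
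\[
  \mu_n = \sum_{|u|=n} \delta_{(u, V(u)-m_n)}.
\]
The limit involves the critical measure $\nu$, a random measure of mass $Z_\infty$ on the infinite lines of descent, whose definition is recalled in Section~\ref{sec:notation}.

\begin{fact}[Theorem 1.1 in \cite{Mad17}, Theorem 3.1 in \cite{Mal18}]
\label{fct:Mallein}
There are a constant $c_*>0$ and a random point measure $D$ with $\min D = 0$ such that the following holds. Given the branching random walk, let $(u^{(i)},x_i)$ be the atoms of a Poisson point process with intensity $c_* \nu \otimes e^x dx$, let $(D_i)$ be independent copies of $D$, and set
\[
  \mu_\infty = \sum_i \sum_{d \in D_i} \delta_{(u^{(i)}, x_i + d)}.
\]
Then $(\mu_n,Z_n)$ converges in law to $(\mu_\infty,Z_\infty)$, for the vague topology.
\end{fact}

We denote by $\Pnu$ the law of $\mu_\infty$ given the branching random walk. Fact~\ref{fct:Mallein} deals with one generation at a time. It does not say how the measures $\mu_n$ depend on each other, nor what is seen along one realization.

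For the branching Brownian motion, Lalley and Sellke \cite{LaS87} conjectured that the time averages of the front converge a.s.\ to its conditional limit law. Arguin, Bovier and Kistler proved this for the maximum \cite{ABK13} and for the extremal process \cite{ABK15}, and Flath \cite{Fla25} gave a shorter proof for the maximum. These results concern averages over the whole interval $[0,T]$, and they do not record the genealogy. We know of no analogue for general branching random walks.

We prove in Theorem~\ref{thm:main} that, for \emph{every} increasing sequence $(n_i)$,
\begin{equation}
  \label{eqn:introErgodic}
  \lim_{N \to \infty} \frac1N \sum_{i=1}^N \delta_{\mu_{n_i}} = \Pnu \quad \text{a.s.}
\end{equation}
This implies the convergence in Fact~\ref{fct:Mallein}. It also contains the statement of Lalley and Sellke for the branching random walk: the proportion of generations $n \leq N$ such that $M_n > m_n + x$ tends a.s.\ to $\exp(-c_* Z_\infty e^x)$.

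We then ask for how long the process must be observed. Let $(A_i)$ be any sequence of intervals of integers with $\#A_i \to \infty$. The average of $\delta_{\mu_n}$ over $A_i$ always converges in probability, because two generations become conditionally independent as soon as their distance tends to infinity (Theorem~\ref{thm:mixing}). We show that it converges almost surely if and only if
\begin{equation}
  \label{eqn:criterion}
  \sum_{i \in I} (\# A_i)^{-1/2} < \infty \quad \text{whenever the intervals } (A_i, i \in I) \text{ are pairwise disjoint.}
\end{equation}
For the windows $(N,N+L_N]$ with $(L_N)$ non-decreasing, this reads $\sum L_N^{-3/2}<\infty$. Thus $L_N = (N \log N)^{2/3}$ is too short, whereas $L_N = N^{2/3} \log N$ is long enough. To our knowledge, no such threshold has been identified before, even for the branching Brownian motion.

The obstruction comes from rare low particles. A particle at position $m_N - m_L - K$ in generation $N$, with $K$ large, has descendants that lead the population during the next $L$ generations. The existence of very low particles goes back to Hu and Shi \cite{HuS09}, and the series $\sum L_N^{-3/2}$ is the one in Hu's integral test \cite{Hu15} for $M_N$. Our criterion shows that there is no other obstruction.

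The proof reveals the generations one at a time. We bound the variance contributed by generation $k$ to a Laplace functional of $\mu_n$ by $(n/(k(n-k)))^{3/2}$, up to the effect of a barrier. This is the order that Derrida and Mottishaw \cite{DeM16} predicted for the probability that two extremal particles split at generation $k$. We also need a moderate deviation estimate for Laplace functionals, which we prove with the method of \cite{Aid13,Mad17}. Moderate deviations of the minimum itself were obtained by Chataignier and Luo \cite{ChL26}.

\paragraph*{Outline.}
Section~\ref{sec:notation} contains the notation and the first moment estimates. The main theorem is stated in Section~\ref{sec:cv}, where its convergence part is proved. Section~\ref{sec:div} shows that \eqref{eqn:criterion} is necessary. In Section~\ref{sec:gibbs} we obtain almost sure versions of the results of \cite{Mal18} on the Gibbs measure and the overlap. The moderate deviation estimate is proved in the appendix.

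\section{Laplace functionals of the branching random walk}
\label{sec:notation}

We first recall the setting of \cite{Mal18}. We then count the particles that stay above a curve, and use these counts to estimate Laplace functionals. The constants $c,C$ may change from line to line. They depend only on the reproduction law and on the test function at hand, and $C_a$ may also depend on $a$.

\subsection{The critical measure and the space of point measures}

Particles are labelled by finite words on $\N=\{1,2,\ldots\}$. We write $u_k$ for the ancestor of $u$ in generation $k$, and $u \wedge v$ for the most recent common ancestor of $u$ and $v$. Let $\bU$ be the set of finite and infinite words, and $B(v)$ the set of those that begin with the finite word $v$. We give $\bU$ the coarsest topology for which each $B(v)$ is open and closed. It is compact and metrizable. A locally constant map on $\bU$ takes finitely many values, and is constant on $B(u)$ for all $u$ of large enough length.

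Let $Z_\infty^v$ be the limit of the derivative martingale of the subtree rooted at $v$. By \cite[Section 2.3]{Mal18}, there is a.s.\ a unique measure $\nu$ on $\bU$ such that $\nu(B(v)) = e^{-V(v)} Z^v_\infty$ for every particle $v$, and $\nu(B(v))=0$ for the other words. It has no atom, and
\begin{equation}
  \label{eqn:critical}
  \lim_{k \to \infty} \sum_{|u|=k} V(u) e^{-V(u)} \delta_u = \nu \quad \text{weakly, a.s.}
\end{equation}

Let $\calM$ be the space of Radon measures on $\bU \times [-\infty,\infty)$, with the vague topology. Adding the point $-\infty$ makes the minimum of a point measure a continuous function, so convergence in $\calM$ is stronger than vague convergence on $\bU \times \R$.

We fix a countable family of continuous, compactly supported functions $\varphi \geq 0$ on $\bU \times [-\infty,\infty)$ with three properties. Each map $u \mapsto \varphi(u,\cdot)$ is locally constant; the family is stable under linear combinations with positive rational coefficients; and $\mu \mapsto (\mu(\varphi))_\varphi$ is a homeomorphism of $\calM$ onto its image. By the continuity theorem for Laplace transforms, probability measures $P_j$ on $\calM$ converge weakly to $P$ as soon as
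\begin{equation}
  \label{eqn:determining}
  \int e^{-\mu(\varphi)} P_j(d\mu) \longrightarrow \int e^{-\mu(\varphi)} P(d\mu) \quad \text{for every $\varphi$ in this family.}
\end{equation}

\subsection{Particles staying above a curve}

We use the spinal decomposition of Lyons \cite{Lyo97}. Under a law $\hP$, the tree carries a distinguished line $(w_n)$. The families of the $w_n$ are i.i.d., with the reproduction law biased by $X$, and $w_{n+1}$ is chosen among the children $v$ of $w_n$ with probability proportional to $e^{-V(v)}$. The other children start independent branching random walks. Set $S_n = V(w_n)$. If $\Psi(u) \geq 0$ is a function of $u$ and of the marked tree deprived of the strict descendants of $u$, then
\begin{equation}
  \label{eqn:manytoone}
  \E\Big( \sum_{|u|=n} \Psi(u) \Big) = \hE\big( e^{S_n} \Psi(w_n) \big).
\end{equation}
Let $\Delta_j = S_j - S_{j-1}$ and
\[
  \xi_j = \log_+ \sum_{v \text{ child of } w_{j-1}} \big(1 + (V(v)-S_{j-1})_+\big) e^{S_{j-1}-V(v)}.
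\]
The pairs $(\Delta_j,\xi_j)$ are i.i.d. The walk $(S_n)$ is centred and non-lattice, its steps have variance $\sigma^2$, and $\hE(\xi_1^2)<\infty$ by \eqref{eqn:integrability}.

We call \emph{curve} a finite or infinite sequence $g$ such that $g_0=0$ and $|g_i - g_j| \leq 3 \log(1+|i-j|)$ for all $i,j$. The main example is
\[
  f^n_k = m_n - m_{n-k}, \quad 0 \leq k \leq n.
\]
Given a curve $g$ and $x \geq 0$, write $Y_j = x + S_j - g_j$ and $\tau = \inf\{j : Y_j < 0\}$.

\begin{fact}[Section 3 in \cite{Mal16}]
\label{fct:ballot}
Uniformly in the curve $g$, in $x,b \geq 0$ and in $n \geq 1$,
\begin{align}
  \hP(\tau > n) &\leq C (1+x) n^{-1/2}, \label{eqn:ballot}\\
  \hP(\tau > n, Y_n \in [b,b+1]) &\leq C (1 + x \wedge \sqrt{n})(1 + b \wedge \sqrt{n}) n^{-3/2}. \label{eqn:excursion}
\end{align}
The same bounds hold for the walk $(-S_n)$.
\end{fact}

We shall use two consequences:
\begin{align}
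  \sum_{n \geq 0} \hP(\tau > n, Y_n \in [b,b+1]) &\leq C(1+b), \label{eqn:green}\\
  \hE(Y_n^2 ; \tau > n) &\leq C (1+x)(x + \sqrt{n}). \label{eqn:second}
\end{align}
For \eqref{eqn:green}, apply the Markov property at the first visit to $[b,b+1]$ and sum \eqref{eqn:excursion}. For \eqref{eqn:second}, combine \eqref{eqn:ballot} with $\hE(S_n^2;\tau>n) \leq \hE(S_{n \wedge \tau}^2) = \sigma^2 \hE(n \wedge \tau)$.

A particle $u$ is said to \emph{stay above} $g-x$ if $V(u_j) \geq g_j - x$ for all $j \leq |u|$. It \emph{crosses} $g-x$ if its parent stays above $g-x$ and it does not.

\begin{lemma}
\label{lem:first}
Let $g$ be a curve, $x \geq 0$ and $k \geq 1$. The mean number of particles of generation $k$ that cross $g-x$ is at most $C(1+x) e^{g_k-x} k^{-3/2}$. Moreover, for every measurable $\psi \geq 0$,
\begin{multline}
  \label{eqn:first}
  \E\Big( \sum_{|u|=k} \ind{u \text{ stays above } g-x} \psi(x+V(u)-g_k) \Big)\\
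  \leq C (1+x) e^{g_k-x} k^{-3/2} \sum_{b = 0}^\infty (1+b) e^b \sup_{[b,b+1]} \psi.
\end{multline}
\end{lemma}

\begin{proof}
The bound \eqref{eqn:first} follows from \eqref{eqn:manytoone} and \eqref{eqn:excursion}. By \eqref{eqn:manytoone}, the mean number of crossing particles is at most $e^{g_k-x} \hP(\tau = k)$, which is enough if $k=1$. If $k \geq 2$, we apply \eqref{eqn:excursion} at time $k-1$ and get
\[
  \hP(\tau=k) \leq C (1+x) k^{-3/2} \sum_{b \geq 0} (1+b) \hP(\Delta_1 < 3-b).
\]
The series converges because $\Delta_1$ has a finite variance.
\end{proof}

Set $\epsilon_{n,k} = e^{f^n_k} k^{-3/2}$. Then $\epsilon_{n,n}=1$ and
\begin{equation}
  \label{eqn:epsilon}
  \epsilon_{n,k} = \Big( \frac{n}{k(n-k)} \Big)^{3/2} \leq C \min(k,n-k)^{-3/2}, \quad 1 \leq k < n.
\end{equation}
Summing the first bound of Lemma~\ref{lem:first} over $k$ gives the classical estimates
\begin{align}
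  \P(\text{some particle crosses } f^n - x) &\leq C(1+x)e^{-x}, &&x \geq 0, \label{eqn:cross}\\
  \P(M_n \leq m_n - x) &\leq C(1+x_+)e^{-x}, &&x \in \R. \label{eqn:tailMin}
\end{align}

\subsection{Test functions}

Let $\calH$ be the set of continuous functions $h : \R \to [0,1]$ such that
\[
  \sum_{b \geq 0} (1+b) e^b \sup_{[b,b+1]} h < \infty.
\]
For $h \in \calH$ and $n \geq 0$, define
\[
  T_n h(x) = 1 - \E\Big( \prod_{|u|=n} \big(1 - h(x+V(u)-m_n)\big) \Big).
\]
We have
\begin{equation}
  \label{eqn:tail}
  T_n h(x) \leq C (1+x_+) e^{-x}, \quad n \geq 0, \ x \in \R.
\end{equation}
This is clear if $x<0$ or $n=0$. Otherwise, add \eqref{eqn:cross} to \eqref{eqn:first}, the latter with $g=f^n$, $k=n$ and $\psi=h$. The following refinement is proved in Appendix~\ref{app}.

\begin{proposition}
\label{prop:moderate}
Let $h \in \calH$. As $x \to \infty$, uniformly over the integers $n$ such that $x \leq 2 n^{2/5}$,
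\[
  \frac{T_n h(x)}{x e^{-x}} \longrightarrow c(h) := c_* \int_\R e^y \, \E\Big( 1 - \prod_{d \in D} \big(1-h(y+d)\big) \Big) dy < \infty.
\]
\end{proposition}

A \emph{test function} is a locally constant map $u \mapsto h^u$ from $\bU$ to $\calH$. We associate with it an integer $k_* \geq 1$ such that the map is constant on $B(u)$ whenever $|u| \geq k_*$, and the variables
\[
  \Phi_n = \prod_{|u|=n} \big(1 - h^u(V(u)-m_n)\big), \qquad \Phi_\infty = \exp\Big( - \int c(h^u) \nu(du) \Big).
\]
If $h^u = 1-e^{-\varphi(u,\cdot)}$ with $\varphi$ as in \eqref{eqn:determining}, the exponential formula for Poisson point processes gives
\begin{equation}
  \label{eqn:laplace}
  \Phi_n = e^{-\mu_n(\varphi)} \quad \text{and} \quad \Phi_\infty = \int e^{-\mu(\varphi)} \Pnu(d\mu).
\end{equation}
By the branching property, for $k_* \leq k \leq n$,
\begin{equation}
  \label{eqn:martingale}
  \Phi_{n,k} := \E(\Phi_n \mid \calF_k) = \prod_{|u|=k} \big( 1 - T_{n-k}h^u(V(u) - f^n_k) \big).
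\end{equation}

\section{Almost sure convergence of the averages of the extremal process}
\label{sec:cv}

For a finite non-empty set $A \subset \N$, consider the random probability measure on $\calM$
\[
  \calE(A) = \frac{1}{\# A} \sum_{n \in A} \delta_{\mu_n}.
\]
Such measures are compared in the weak topology. All the sets of generations below are deterministic. Here is our main result.

\begin{theorem}
\label{thm:main}
Let $(n_i)$ be an increasing sequence in $\N$, and let $(A_i)$ be a sequence of finite intervals of $\N$ such that $\#A_i \to \infty$.
\begin{enumerate}
  \item[(i)] Almost surely, $\lim_{i \to \infty} \calE(\{n_1,\ldots,n_i\}) = \Pnu$.
  \item[(ii)] If \eqref{eqn:criterion} holds, then almost surely $\lim_{i \to \infty} \calE(A_i) = \Pnu$.
  \item[(iii)] If \eqref{eqn:criterion} fails, then almost surely on $\calS$ the sequence $(\calE(A_i))$ has no limit, and for every $K>0$,
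  \begin{equation}
    \label{eqn:divergence}
    \limsup_{i \to \infty} \frac{\#\{ n \in A_i : M_n \leq m_n - K\}}{\# A_i} = 1.
  \end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:windows}
Let $(L_N)$ be a non-decreasing sequence in $\N$ that tends to infinity. If $\sum L_N^{-3/2}<\infty$, then $\calE(\{N+1,\ldots,N+L_N\})$ converges a.s.\ to $\Pnu$. Otherwise, a.s.\ on $\calS$, it has no limit.
\end{corollary}

\begin{proof}
If the series diverges, set $N_1=1$ and $N_{i+1} = N_i + L_{N_i}$. The corresponding windows are disjoint and $L_{N_i}^{-1/2} \geq \sum_{N_i \leq N < N_{i+1}} L_N^{-3/2}$, so \eqref{eqn:criterion} fails.

If the series converges, take disjoint windows and group them according to the integer $j$ such that $2^j \leq L_N < 2^{j+1}$. The last window of a group contributes at most $2^{-j/2}$ to the sum in \eqref{eqn:criterion}. On any other window $(N,N+L_N]$ we have $L_n \leq 2L_N$, hence $L_N^{-1/2} \leq 2^{3/2} \sum_{N < n \leq N+L_N} L_n^{-3/2}$. So \eqref{eqn:criterion} holds.
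\end{proof}

The same estimates give the joint limit law of several generations.

\begin{theorem}
\label{thm:mixing}
As $k \to \infty$ and $n-k \to \infty$, the law of $\mu_n$ given $\calF_k$ converges in probability to $\Pnu$. Consequently, if $\Xi$ is a bounded function of the branching random walk and $F_1,\ldots,F_q$ are bounded and continuous on $\calM$, then
\begin{equation}
  \label{eqn:mixing}
  \E\Big( \Xi \prod_{j=1}^q F_j(\mu_{n_j}) \Big) \longrightarrow \E\Big( \Xi \prod_{j=1}^q \Pnu(F_j) \Big)
\end{equation}
as $n_1, n_2-n_1, \ldots, n_q - n_{q-1}$ tend to infinity. Moreover, for arbitrary finite sets $A$, $\calE(A)$ converges in probability to $\Pnu$ as $\#A \to \infty$.
\end{theorem}

\begin{remark}
The case $q=1$ of \eqref{eqn:mixing} contains the convergence in Fact~\ref{fct:Mallein}. It also follows from Theorem~\ref{thm:main}(i), since a bounded real sequence converges if the Cesàro means of all its subsequences have the same limit. We use Fact~\ref{fct:Mallein} only to express $c(h)$ in terms of $c_*$ and $D$.
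\end{remark}

We fix a test function for the rest of the section, and study the martingale $k \mapsto \Phi_{n,k}$. The first lemma shows that it is close to $\Phi_\infty$ at the generation
\[
  k_p = \lceil 2^{3p/4} \rceil,
\]
simultaneously for all $n \geq 2^p$. The next two control its later increments.

\begin{lemma}
\label{lem:start}
Almost surely, $\lim_{p \to \infty} \sup_{n \geq 2^p} |\Phi_{n,k_p} - \Phi_\infty| = 0$.
\end{lemma}

\begin{proof}
Write $k=k_p$ and $R_p = \sum_{|u|=k} V(u) e^{-V(u)} \ind{V(u) > 2^{2p/5}}$. By \eqref{eqn:manytoone} and \eqref{eqn:second}, for every $a \geq 0$,
\[
  \E(R_p ; \inf V \geq -a) \leq C_a 2^{-2p/5} \sqrt{k} \leq C_a 2^{-p/40}.
\]
As $\inf V > -\infty$ a.s., it follows that $R_p \to 0$ a.s.

The following estimates hold a.s., uniformly in $n \geq 2^p$. Since $f^n_k \to 0$ and $M_k \to \infty$, the terms $t_u = T_{n-k}h^u(V(u)-f^n_k)$ tend to $0$ uniformly in $u$, by \eqref{eqn:tail}. Hence $-\log \Phi_{n,k} = (1+o(1)) \sum_{|u|=k} t_u$. The particles with $V(u) > 2^{2p/5}$ contribute at most $CR_p$ to this sum. For the others, Proposition~\ref{prop:moderate} applies because $n-k \geq 2^{p-1}$ for large $p$, and gives $t_u = (c(h^u)+o(1)) V(u) e^{-V(u)}$ uniformly in $u$. We conclude with \eqref{eqn:critical}.
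\end{proof}

\begin{lemma}
\label{lem:increment}
Let $g$ be a curve, $a \geq 0$ and $k_* \leq k < n$. Let $G_k \in \calF_k$ be the event that no particle crosses $g-a$ in the first $k$ generations. Then
\[
  \E\big( (\Phi_{n,k+1} - \Phi_{n,k})^2 ; G_k \big) \leq C (1+a)^2 \big(1 + (f^n_k - g_k)_+\big) \epsilon_{n,k}.
\]
\end{lemma}

\begin{proof}
In the product \eqref{eqn:martingale} for $\Phi_{n,k+1}$, group the factors according to their parent $v$. Given $\calF_k$, we obtain independent variables $P_v$ with values in $[0,1]$. The variance of a product of such variables is at most the sum of their variances. Moreover, the variance of $P_v$ is at most the mean of $(1-P_v)^2$. We bound $1-P_v$ with \eqref{eqn:tail}, and use $0 \leq f^n_{k+1}-f^n_k \leq 2$, to get
\begin{equation}
  \label{eqn:conditionalVariance}
  \E\big( (\Phi_{n,k+1} - \Phi_{n,k})^2 \mid \calF_k \big) \leq C \sum_{|v|=k} H(V(v) - f^n_k),
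\end{equation}
where $H$ is the non-increasing function
\[
  H(y) = \E\Big( 1 \wedge \big((1+y_+)e^{-y}X\big)^2 \Big) + \E\Big( 1 \wedge \big(e^{-y}\tilde{X}\big)^2 \Big).
\]
In each of the following integrals, we cut at the point where the square equals $1$:
\begin{align*}
  \int_\R (1+y_+) e^y \Big( 1 \wedge \big((1+y_+)e^{-y}X\big)^2 \Big) dy &\leq C X (1+\log_+ X)^2,\\
  \int_\R (1+y_+) e^y \Big( 1 \wedge \big(e^{-y}\tilde{X}\big)^2 \Big) dy &\leq C \tilde{X} (1+\log_+ \tilde{X}).
\end{align*}
Thus $\int (1+y_+)e^y H(y) dy<\infty$, by \eqref{eqn:aidekon}. Since $H$ is monotone, for all $s \in \R$,
\[
  \sum_{b \geq 0} (1+b) e^b H(b-s) \leq C (1+s_+) e^s.
\]
Take $s = f^n_k - g_k + a$, and apply \eqref{eqn:first} with $x=a$ and $\psi = H(\cdot - s)$. The mean on $G_k$ of the right-hand side of \eqref{eqn:conditionalVariance} is at most $C (1+a)(1+s_+) e^{f^n_k} k^{-3/2}$.
\end{proof}

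\begin{lemma}
\label{lem:block}
Let $J$ be a set of $l$ integers, with $l \leq \min J$, and let $k_* \leq \kappa \leq \min J$. For each $n \in J$, let $g^n$ be a curve such that
\begin{equation}
  \label{eqn:close}
  f^n_k - g^n_k \leq \tfrac32 \log\Big( 6 + \frac{6l}{n-k} \Big), \quad 1 \leq k < n.
\end{equation}
Let $a \geq 0$, and let $G$ be the event that, for all $n \in J$, no particle crosses $g^n-a$. Then
\[
  \E\bigg( \Big( \frac1l \sum_{n \in J} (\Phi_n - \Phi_{n,\kappa}) \Big)^2 ; G \bigg) \leq C (1+a)^2 \big( \kappa^{-1/2} + l^{-1/2} \big).
\]
\end{lemma}

\begin{proof}
Let $G^n_k$ be the event of Lemma~\ref{lem:increment} for the curve $g^n$, and set $d_{n,k} = (\Phi_{n,k+1}-\Phi_{n,k}) \mathbf{1}_{G^n_k}$. On $G$,
\[
  \sum_{n \in J} (\Phi_n - \Phi_{n,\kappa}) = \sum_{k \geq \kappa} \ \sum_{n \in J, n>k} d_{n,k}.
\]
The inner sums are martingale differences, so they are orthogonal. Consider the decreasing function $\theta(r) = r^{-3/4}(1+l/r)^{1/8}$. By Lemma~\ref{lem:increment}, \eqref{eqn:epsilon} and \eqref{eqn:close}, the $L^2$ norm of $d_{n,k}$ is at most $C(1+a)k^{-3/4}$ if $k \leq n/2$, and at most $C(1+a)\theta(n-k)$ otherwise. By Minkowski's inequality, the second moment of the double sum is at most
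\[
  C(1+a)^2 \bigg( l^2 \kappa^{-1/2} + \sum_k \Big( \sum_{n \in J, n>k} \theta(n-k) \Big)^2 \bigg).
\]
We expand the square and use the monotonicity of $\theta$. The sum over $k$ is at most
\[
  2l \sum_{r \geq 1} \theta(r) \sum_{t=0}^{l-1} \theta(r+t) \leq 2l \Big( \sum_{r \leq 2l} \theta(r) \Big)^2 + 2l^2 \sum_{r>l} \theta(r)^2 \leq C l^{3/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $p$ be large, $k \geq k_p$ and $n > \max(k,2^p)$. We use \eqref{eqn:cross}, Lemma~\ref{lem:increment} with $g=f^n$, and the orthogonality of martingale differences. For $\eta>0$,
\[
  \P(|\Phi_{n,k} - \Phi_{n,k_p}| > \eta) \leq C(1+a)e^{-a} + C \eta^{-2} (1+a)^2 \big( k_p^{-1/2} + (n-k)^{-1/2} \big).
\]
Let $k$ and $n-k$ tend to infinity, then $p$, then $a$. By Lemma~\ref{lem:start},
\begin{equation}
  \label{eqn:inProbability}
  \Phi_{n,k} \longrightarrow \Phi_\infty \quad \text{in probability.}
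\end{equation}
The first claim follows from \eqref{eqn:determining} and \eqref{eqn:laplace}, by extracting subsequences along which \eqref{eqn:inProbability} holds a.s.\ for the whole countable family.

We prove \eqref{eqn:mixing} by induction on $q$. By approximation in $L^1$, we may assume that $\Xi$ depends on finitely many generations. Condition on $\calF_{n_{q-1}}$, with $n_0 = \lfloor n_1/2 \rfloor$. By the first claim, $F_q(\mu_{n_q})$ can be replaced by $\Pnu(F_q)$, which we then absorb into $\Xi$.

Finally, let $F$ be bounded and continuous. By \eqref{eqn:mixing}, the product of $F(\mu_n)-\Pnu(F)$ and $F(\mu_{n'})-\Pnu(F)$ has a mean that tends to $0$ as $n, n'-n \to \infty$. Therefore $\calE(A)(F) \to \Pnu(F)$ in $L^2$ as $\#A \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
In case (i), write $A_i = \{n_1,\ldots,n_i\}$. By \eqref{eqn:determining} and \eqref{eqn:laplace}, it is enough in both cases to prove that, for every test function,
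\begin{equation}
  \label{eqn:goal}
  \lim_{i \to \infty} \frac{1}{\#A_i} \sum_{n \in A_i} \Phi_n = \Phi_\infty \quad \text{a.s.}
\end{equation}

\emph{Case (i).} Cut $\{n_i : 2^p < i \leq 2^{p+1}\}$ into at most $2^{p/8}$ blocks $J$ of $l = 2^{\lceil 7p/8 \rceil}$ consecutive terms. All these terms exceed $2^p$. We apply Lemma~\ref{lem:block} with $g^n=f^n$, $a=p$ and $\kappa=k_p$. Together with \eqref{eqn:cross}, it shows that the probability that $|\sum_{n \in J} (\Phi_n - \Phi_{n,k_p})| > \eta l$ for one of these blocks is at most
\[
  C 2^p p\, e^{-p} + C \eta^{-2} 2^{p/8} p^2 2^{-3p/8}.
\]
This is summable in $p$. By the Borel--Cantelli lemma and Lemma~\ref{lem:start}, the averages of $\Phi_n$ over the successive blocks converge a.s.\ to $\Phi_\infty$. As $l = o(2^p)$, this gives \eqref{eqn:goal}.

\emph{Case (ii).} We first attach a time scale to each generation. Go through the intervals $A_i$ by non-decreasing length, and select an interval if it is disjoint from those already selected. Every $A_i$ then meets a selected interval that is not longer than it. Set
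\[
  \ell(k) = \min_{A \text{ selected}} \big( \#A + \mathrm{dist}(k,A) \big).
\]
This function is $1$-Lipschitz, $\ell \leq 2\#A_i$ on $A_i$, and by \eqref{eqn:criterion},
\[
  \sum_{k \geq 1} \ell(k)^{-3/2} \leq C \sum_{A \text{ selected}} (\#A)^{-1/2} < \infty.
\]
Fix $\delta \in (0,1/2)$, and let $\lambda(k) = \max(1, \delta \min(\ell(k),k^{3/4}))$. Then $\lambda$ is $\frac12$-Lipschitz, $1 \leq \lambda(k) \leq k^{3/4}$ and $\sum \lambda(k)^{-3/2}<\infty$. Hence
\[
  g_0=0, \qquad g_k = \tfrac32 \log\big(k/\lambda(k)\big)
\]
defines a curve. Let $G(a)$ be the event that no particle ever crosses $g-a$. By Lemma~\ref{lem:first},
\begin{equation}
  \label{eqn:good}
  1 - \P(G(a)) \leq C(1+a)e^{-a} \sum_{k \geq 1} \lambda(k)^{-3/2} \underset{a \to \infty}{\longrightarrow} 0.
\end{equation}

Cut $\N$ into consecutive blocks $J = [s,s+l)$, where $l = \lfloor \lambda(s) \rfloor$. We have $l/2 \leq \lambda \leq 3l$ on $J$, so that
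\begin{equation}
  \label{eqn:blocks}
  \sum_J (\#J)^{-1/2} \leq C \sum_{k \geq 1} \lambda(k)^{-3/2} < \infty.
\end{equation}
For $n \in J$ and $1 \leq k<n$,
\[
  f^n_k - g_k = \tfrac32 \log \frac{n \lambda(k)}{k(n-k)}.
\]
If $k \leq n/2$, the fraction is at most $2$. Otherwise it is at most $2\lambda(k)/(n-k)$, and $\lambda(k) \leq 3l + n-k$. So \eqref{eqn:close} holds with $g^n=g$.

Let $p$ be such that $2^p \leq s < 2^{p+1}$, and note that $l \leq s^{3/4} \leq 2k_p$. For all but finitely many blocks, Lemma~\ref{lem:block} applies with $\kappa=k_p$ and gives
\[
  \P\Big( \Big| \sum_{n \in J} (\Phi_n - \Phi_{n,k_p}) \Big| > \eta l, \ G(a) \Big) \leq C_a \eta^{-2} l^{-1/2}.
\]
By \eqref{eqn:blocks}, \eqref{eqn:good} and Lemma~\ref{lem:start}, the averages of $\Phi_n$ over the successive blocks converge a.s.\ to $\Phi_\infty$.

Each $A_i$ is the union of some complete blocks and of at most two pieces of blocks. A block that meets $A_i$ at a point $k$ has length at most $2\lambda(k) \leq 2 + 4\delta \#A_i$. As $\#A_i \to \infty$ and $0 \leq \Phi_n \leq 1$, the upper limit of the error in \eqref{eqn:goal} is a.s.\ at most $8\delta$. It remains to let $\delta \to 0$.
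\end{proof}

\section{Low particles and the failure of convergence}
\label{sec:div}

We now prove Theorem~\ref{thm:main}(iii). We show that, given the past, a window of length $L$ is typically taken over by the descendants of a low particle with probability at least $cL^{-1/2}$. The first lemma bounds the chance that a given particle has a low descendant soon enough. Without the constraint on the generation, the asymptotic behaviour of this probability was studied by Madaule \cite{Mad16}.

\begin{lemma}
\label{lem:reach}
There are $c>0$ and $Q \geq 1$ such that, for all $x \geq 0$,
\[
  \P\big( \exists u : |u| \leq Q(1+x)^2, \ V(u) < -x \big) \geq c e^{-x}.
\]
\end{lemma}

\begin{proof}
We take the curve $g=0$ and set $t = \lfloor Q(1+x)^2 \rfloor$. Let $\calL$ be the set of particles that cross $-x$ in the first $t$ generations, and $\Lambda = \sum_{u \in \calL} e^{-x-V(u)}$. By \eqref{eqn:manytoone}, $\E(\Lambda) \leq e^{-x}$ and
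\[
  \P(\calL \neq \emptyset) = \E\Big( \sum_{u \in \calL} \frac{e^{-x-V(u)}}{\Lambda} \Big) = e^{-x} \hE\big( \Lambda^{-1} ; \tau \leq t \big).
\]
Given the spine and its siblings, the subtree of a sibling $v$ of $w_j$, $j \leq \tau$, contributes at most $e^{-x-V(v)}$ to the mean of $\Lambda$. Hence the conditional mean of $\Lambda$ is at most $\Lambda' = \sum_{j=1}^\tau e^{\xi_j - Y_{j-1}}$. By Jensen's inequality, for every $B \geq 1$,
\[
  \P(\calL \neq \emptyset) \geq e^{-x} B^{-1} \hP(\Lambda' \leq B, \tau \leq t).
\]
By \eqref{eqn:green},
\[
  \hP(\Lambda' > B) \leq \hE\Big( \sum_{j=1}^\tau 1 \wedge \frac{e^{\xi_j - Y_{j-1}}}{B} \Big) \leq C \sum_{b \geq 0} (1+b) \hE\Big( 1 \wedge \frac{e^{\xi_1-b}}{B} \Big).
\]
This bound does not depend on $x$. It is finite because $\hE(\xi_1^2)<\infty$, so it is less than $1/4$ for large $B$. Finally, $\hP(\tau>t) \leq 1/4$ for large $Q$, by \eqref{eqn:ballot}.
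\end{proof}

The second lemma shows that enough particles are within reach of the front.

\begin{lemma}
\label{lem:mass}
For every $\epsilon>0$ there are $R \geq 1$ and $\eta>0$ such that, for all $1 \leq r \leq k$, the variable
\[
  \Gamma_{k,r} = \sum_{|u|=k} e^{f^{k+r}_k - V(u)} \ind{V(u) \leq f^{k+r}_k + R\sqrt{r}}
\]
satisfies $\P(\calS, \Gamma_{k,r} < \eta r^{-1/2}) \leq \epsilon$.
\end{lemma}

\begin{proof}
Set $n=k+r$. By the tightness of $M_n-m_n$ on $\calS$ and by \eqref{eqn:cross}, we can choose $a$, independently of $n$, so that the events $\calS \cap \{M_n > m_n+a\}$ and $\{$some particle crosses $f^n-a\}$ have probability at most $\epsilon/4$ each.

Consider the particles $u$ of generation $n$ that stay above $f^n-a$ and satisfy $V(u) \leq m_n+a$ and $V(u_k) > f^n_k + R\sqrt r$. With $Y_j = a + S_j - f^n_j$, their mean number is at most
\[
  e^a n^{3/2} \hP\big( \tau>n, \ Y_n \leq 2a, \ Y_k > R\sqrt{r} \big).
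\]
On this event the reversed path
\[
  Y'_i = 2a + Y_{n-i} - Y_n = 2a + (S_{n-i}-S_n) + m_i, \quad i \leq r,
\]
is non-negative, and $Y_k \in [Y'_r-2a,Y'_r]$. We condition on the last $r$ steps and apply \eqref{eqn:excursion} to the first $k \geq n/2$ steps. The mean number is then at most
\[
  C_a \hE\Big( Y'_r ; Y'_r > R\sqrt r, \ \min_{i \leq r} Y'_i \geq 0 \Big) \leq C_a/R,
\]
by \eqref{eqn:second} for the walk $(-S_n)$. We choose $R$ so that this is at most $\epsilon/4$.

Let $E$ be the event that some particle $u$ of generation $n$ has $V(u) \leq m_n+a$ and $V(u_k) \leq f^n_k + R\sqrt r$. We have shown that $\P(\calS \setminus E) \leq 3\epsilon/4$. On the other hand, $\P(E \mid \calF_k) \leq C_a R \sqrt{r}\, \Gamma_{k,r}$ by \eqref{eqn:tailMin}. Hence $\P(E, \Gamma_{k,r} < \eta r^{-1/2}) \leq C_a R \eta$, which is at most $\epsilon/4$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
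To prove \eqref{eqn:divergence}, we may pass to a subfamily and assume that $A_i = (s_i,s_i+L_i]$, with $s_{i+1} \geq s_i+L_i$ and $\sum L_i^{-1/2} = \infty$. Along the intervals with $L_i>s_i$, the left end grows geometrically, so they contribute a finite amount to the series. We discard them, and assume that $L_i \leq s_i$.

Fix $K>0$ and $\delta,\epsilon \in (0,1)$, and let $R,\eta$ be given by Lemma~\ref{lem:mass}. By tightness and Markov's inequality, there is $b \geq 0$ such that, for all $L \geq 1$,
\begin{equation}
  \label{eqn:stay}
  \P\big( \#\{ 1 \leq t \leq L : M_t \leq m_t + b\} \geq (1-\delta)L \big) \geq \P(\calS)/2.
\end{equation}
Let $E_i \in \calF_{s_{i+1}}$ be the event that $M_n \leq m_n-K$ for at least $(1-2\delta)L_i$ generations $n \in A_i$. Set $\alpha = \delta/(2QR^2)$, $r_i = \lceil \alpha L_i \rceil$ and $B_i = \{\Gamma_{s_i,r_i} \geq \eta r_i^{-1/2}\}$. We claim that there is $c'>0$ such that, for all large $i$,
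\begin{equation}
  \label{eqn:conditionalLower}
  \P(E_i \mid \calF_{s_i}) \geq c' L_i^{-1/2} \mathbf{1}_{B_i}.
\end{equation}

We drop the index $i$, and set $d = m_s - m_L - K - b$. Then $f^{s+r}_s - d \leq C'$, where $C' = \frac32 \log(2/\alpha) + K + b$. Let $N$ be the first generation $n \geq s$ such that $M_n \leq d$. Suppose that $N>s$. For each particle $u$ counted in $\Gamma_{s,r}$, the number $x = V(u)-d$ lies in $(0,R\sqrt r + C']$, so $Q(1+x)^2 \leq \delta L$ once $L$ is large. Applying Lemma~\ref{lem:reach} to the subtrees of these particles, we obtain
\[
  \P(N \leq s+\delta L \mid \calF_s) \geq 1 - \exp\big( -c e^{-C'} \Gamma_{s,r} \big).
\]
This bound is trivial if $N=s$. We next apply \eqref{eqn:stay} to the subtree of a lowest particle of generation $N$. For each $t$ counted there,
\[
  M_{N+t} \leq d + m_L + b = m_s - K \leq m_{N+t}-K.
\]
If $N \leq s+\delta L$, at most $\delta L$ of these generations $N+t$ fall outside the window. This proves \eqref{eqn:conditionalLower}.

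For $t>0$, let $\Omega_t = \calS \cap \{ \sum_i L_i^{-1/2} \mathbf{1}_{B_i} \leq t\}$. Since $\P(\calS \setminus B_i) \leq \epsilon$, we have
\[
  t \geq \sum_i L_i^{-1/2} \P(\Omega_t \cap B_i) \geq \sum_i L_i^{-1/2} (\P(\Omega_t)-\epsilon)_+,
\]
which forces $\P(\Omega_t) \leq \epsilon$. So $\sum_i \P(E_i \mid \calF_{s_i}) = \infty$ on $\calS$, outside an event of probability at most $\epsilon$. By Lévy's conditional Borel--Cantelli lemma, infinitely many $E_i$ then occur. Letting $\epsilon \to 0$, then $\delta \to 0$, gives \eqref{eqn:divergence}.

The set $\{\mu : \mu(\bU \times [-\infty,-K]) \geq 1\}$ is closed in $\calM$, and its $\Pnu$-measure is $1-\exp(-c_* Z_\infty e^{-K})<1$. By \eqref{eqn:divergence} and the Portmanteau theorem, a.s.\ on $\calS$, $\calE(A_i)$ does not converge to $\Pnu$. It has no other limit, since a subsequence converges a.s.\ to $\Pnu$ by Theorem~\ref{thm:mixing}.
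\end{proof}

\begin{remark}
Parts (i) and (ii) of Theorem~\ref{thm:main} pass by continuity to the process seen from its minimum. Part (iii) relies on a shift of the whole front. We leave open whether the relative positions alone can be averaged over shorter windows.
\end{remark}

\section{Time averages of the supercritical Gibbs measure}
\label{sec:gibbs}

Fix $\beta>1$. Let $\nu_{\beta,n} = \sum_{|u|=n} e^{\beta(m_n-V(u))} \delta_u$ and, on $\calS$, let $\bar{\nu}_{\beta,n}$ be this measure divided by its total mass. Their convergence in law is known \cite{BRV12,Mal18}. The empirical distribution of Gibbs measures along a sequence of volumes is the empirical metastate of Newman and Stein \cite{NeS97}. We show that here it converges a.s., with no need for a sparse subsequence.

We say that $(A_i)$ is an \emph{averaging sequence} if $A_i = \{n_1,\ldots,n_i\}$ for an increasing sequence $(n_i)$, or if the $A_i$ are intervals that satisfy $\#A_i \to \infty$ and \eqref{eqn:criterion}. The empirical law of a sequence $(\zeta_n)$ means $\frac{1}{\#A_i} \sum_{n \in A_i} \delta_{\zeta_n}$. Let $(p_j)$ have the Poisson--Dirichlet distribution with parameters $(\beta^{-1},0)$. Given the branching random walk, let $(v^{(j)})$ be i.i.d.\ with law $\nu/Z_\infty$, independent of $(p_j)$.

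\begin{theorem}
\label{thm:gibbs}
There is $c_\beta>0$ such that, along any averaging sequence, the empirical law of $(\nu_{\beta,n})$ converges a.s.\ to the law with Laplace functional
\[
  \phi \longmapsto \exp\Big( -c_\beta \int \phi^{1/\beta} d\nu \Big).
\]
On $\calS$, the empirical law of $(\bar{\nu}_{\beta,n})$ converges a.s.\ to the law of $\sum_j p_j \delta_{v^{(j)}}$ given $\nu$. Along intervals with $\#A_i \to \infty$ that violate \eqref{eqn:criterion}, the empirical laws of $(\nu_{\beta,n})$ are a.s.\ on $\calS$ not tight.
\end{theorem}

\begin{proof}
Let $\phi \geq 0$ be locally constant on $\bU$. As $\beta>1$, the formula $h^u(x) = 1-\exp(-\phi(u)e^{-\beta x})$ defines a test function, for which $\Phi_n = e^{-\nu_{\beta,n}(\phi)}$. The expression of $c(h)$ shows that $c(h)>0$ if $h \neq 0$, and that
\begin{equation}
  \label{eqn:scaling}
  c(h(\cdot+y)) = e^{-y} c(h).
\end{equation}
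Hence $c(h^u) = c_\beta \phi(u)^{1/\beta}$ for some $c_\beta \in (0,\infty)$. The first claim follows from \eqref{eqn:goal}, applied to the countably many $\phi$ with rational values.

The limit is the law of $\sum_j y_j \delta_{v^{(j)}}$, where the $y_j$ are the atoms of a Poisson point process with intensity proportional to $Z_\infty y^{-1-1/\beta}dy$. The normalized weights have the law of $(p_j)$, see \cite{PiY97}, which gives the second claim. The last one follows from \eqref{eqn:divergence}, because $\nu_{\beta,n}(\bU) \geq e^{\beta(m_n-M_n)}$.
\end{proof}

Let $\omega_{n,\beta}$ be the law of $|u \wedge v|/n$ when $u$ and $v$ are sampled independently from $\bar{\nu}_{\beta,n}$, and set $\pi_\beta = \sum_j p_j^2$. Mallein \cite{Mal18} proved the prediction of Derrida and Spohn \cite{DeS88} that $\omega_{n,\beta}$ converges in law on $\calS$ to $(1-\pi_\beta)\delta_0 + \pi_\beta \delta_1$. This law too can be read from one realization.

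\begin{theorem}
\label{thm:overlap}
Along any averaging sequence, a.s.\ on $\calS$, the empirical law of $(\omega_{n,\beta})$ converges to the law of $(1-\pi_\beta)\delta_0 + \pi_\beta\delta_1$. In particular,
\[
  \lim_{N \to \infty} \frac1N \sum_{n=1}^N \omega_{n,\beta} = \frac1\beta \delta_0 + \Big(1-\frac1\beta\Big) \delta_1 \quad \text{a.s.\ on } \calS.
\]
\end{theorem}

\begin{proof}
Set $Q_{n,k} = \sum_{|u|=k} \bar{\nu}_{\beta,n}(B(u))^2$. For $n \geq 2k$, the Wasserstein distance between $\omega_{n,\beta}$ and $(1-Q_{n,k})\delta_0 + Q_{n,k}\delta_1$ is at most $k/n + Q_{n,k} - Q_{n,n-k}$.

The map $\varrho \mapsto \sum_{|u|=k} \varrho(B(u))^2$ is continuous at every probability measure carried by infinite words. So, by Theorem~\ref{thm:gibbs}, the empirical law of $(Q_{n,k})_n$ converges for each $k$. As $\nu$ has no atom, the limit tends to the law of $\pi_\beta$ when $k \to \infty$. It is therefore enough to show that the averages of $(Q_{n,n-k})_n$ converge a.s.\ on $\calS$ to a constant $q_k$, with $q_k \to \E(\pi_\beta) = 1-1/\beta$.

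Fix $k \geq 1$. For $|u|=n-k$, let $y_u$ be the sum of $e^{\beta(m_{n-k}-V(v))}$ over the descendants $v$ of $u$ in generation $n$. Set $U_n = \sum_u y_u$ and $U'_n = \sum_u y_u^2$, so that $Q_{n,n-k} = U'_n/U_n^2$. For $s,t \geq 0$, the conditional mean of $e^{-sU_n-tU'_n}$ given $\calF_{n-k}$ is the variable $\Phi_{n-k}$ associated with
\[
  h_{s,t}(x) = \E\big( 1-\exp(-s e^{-\beta x} \zeta - t e^{-2\beta x}\zeta^2) \big), \qquad \zeta = \sum_{|v|=k} e^{-\beta V(v)}.
\]
This function belongs to $\calH$. Indeed, $h_{s,t}(x) \leq C \E( \sum_{|v|=k} 1 \wedge e^{-\beta(x+V(v))})$, and $\sum_{b \geq 0} (1+b)e^b (1 \wedge e^{-\beta(b+z)}) \leq C(1+|z|)e^{-z}$ for all $z \in \R$.

The variables $e^{-sU_n-tU'_n} - \Phi_{n-k}$ are centred, bounded by $1$, and uncorrelated at distance $k$ or more. Their average over a set $J$ has variance at most $2k/\#J$, which is summable over the blocks used in the proof of \eqref{eqn:goal}. As in that proof, their averages over $A_i$ tend a.s.\ to $0$. Moreover, \eqref{eqn:goal} remains true when the generations are shifted by $k$. So the averages of $e^{-sU_n-tU'_n}$ converge a.s.\ to $\exp(-c(h_{s,t})Z_\infty)$.

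By \eqref{eqn:scaling}, $c(h_{zs,z^2t}) = z^{1/\beta} c(h_{s,t})$ for $z>0$. Hence $e^{-c(h_{s,t})}$ is the Laplace transform of a pair $(U,U')$ with $U>0$, and the empirical law of $(U_n,U'_n)$ converges to the law of $(Z_\infty^\beta U, Z_\infty^{2\beta}U')$ with $Z_\infty$ frozen. The factor $Z_\infty$ cancels in the ratio, so the averages of $Q_{n,n-k}$ converge on $\calS$ to $q_k = \E(U'/U^2)$.

The same arguments with \eqref{eqn:inProbability} in place of \eqref{eqn:goal} give
\[
  \lim_{n \to \infty} \E(Q_{n,n-k} \mid \calS) = q_k \quad \text{and} \quad \lim_{k \to \infty} \lim_{n \to \infty} \E(Q_{n,k} \mid \calS) = \E(\pi_\beta).
\]
They also show that $1/\nu_{\beta,n}(\bU)$ is tight on $\calS$. By \cite[Lemma A.2]{Mal18}, the mass that $\nu_{\beta,n}^{\otimes 2}$ gives to $\{k \leq |u \wedge v| \leq n-k\}$ tends to $0$ in probability as $n \to \infty$, then $k \to \infty$. The same therefore holds for $Q_{n,k}-Q_{n,n-k}$ on $\calS$, and $q_k \to \E(\pi_\beta)$.
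\end{proof}

\appendix

\section{A moderate deviation estimate}
\label{app}

We prove Proposition~\ref{prop:moderate}, with the help of the following local limit theorem. It holds for every centred non-lattice random walk with finite variance.

\begin{fact}[Proposition 18 in \cite{Don12}]
\label{fct:Doney}
There is a non-decreasing function $\upsilon$ on $\R_+$ such that, for all $0 \leq y<y'$, as $z \to \infty$ and $z/\sqrt{m} \to 0$,
\[
  \frac{m^{3/2}}{z} \hP\Big( z + \min_{j \leq m} S_j \geq 0, \ z+S_m \in [y,y') \Big) \longrightarrow \int_y^{y'} \upsilon(s) ds.
\]
\end{fact}

The statement in \cite{Don12} has a renewal function in place of $z$. That function is asymptotically linear here, since the ladder heights have a finite mean.

\begin{proof}[Proof of Proposition~\ref{prop:moderate}]
Unless stated otherwise, limits are taken as $x \to \infty$ with $x \leq 2n^{2/5}$. We write $f=f^n$. Until the last step, $h = 1-e^{-\varphi}$ with $\varphi \geq 0$ continuous and compactly supported.

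Take $a \geq 1$ such that $\varphi$ vanishes outside $[-a,a]$. Set
\[
  Y_j = x+a+S_j-f_j, \qquad \calC = \Big\{ \min_{j \leq n} Y_j \geq 0, \ Y_n \leq 2a \Big\}, \qquad \bQ = \frac{n^{3/2}}{x} \hP(\cdot \cap \calC).
\]
By \eqref{eqn:excursion}, $\bQ$ has mass at most $C_a$. Let $\Sigma = \sum_{|u|=n} \varphi(x+V(u)-m_n)$ and $\chi(s) = (1-e^{-s})/s$, with $\chi(0)=1$. Then
\[
  T_nh(x) = \E\Big( \sum_{|u|=n} \varphi(x+V(u)-m_n) \chi(\Sigma) \Big).
\]
The sum is at most $1$. By \eqref{eqn:cross}, restricting it to the particles that stay above $f-x-a$ changes its mean by at most $C(1+x+a)e^{-x-a}$. So \eqref{eqn:manytoone} gives, for $x \geq a$,
\begin{equation}
  \label{eqn:spinal}
  \bigg| \frac{T_nh(x)}{xe^{-x}} - \int e^{Y_n-a} \varphi(Y_n-a) \chi(\Sigma) \, d\bQ \bigg| \leq Ce^{-a}.
\end{equation}
The integrand is bounded. Let $L$ be a large integer. We call an event depending on $L$ \emph{negligible} if the upper limit of its $\bQ$-measure tends to $0$ as $L \to \infty$, with $a$ fixed.

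\medskip
\emph{Step 1: the spine stays away from the curve.} Let $\rho_j = \min(j+L,n-j)^{1/7}$, and let $E_1$ be the event that $Y_j \leq \rho_j$ for some $j \leq n-L$. For large $x$ this cannot happen at $j=0$. For $j \geq 1$, we apply \eqref{eqn:excursion} before and after time $j$:
\[
  \bQ(Y_j \leq \rho_j) \leq C_a \frac{1+x \wedge \sqrt{j}}{x} \rho_j^3 \, \epsilon_{n,j}.
\]
For fixed $L$, the sum over $j \leq n/2$ tends to $0$ by dominated convergence. The sum over $n/2<j \leq n-L$ is at most $C_a L^{-1/14}$. So $E_1$ is negligible.

\medskip
\emph{Step 2: its families are not too large.} Let $E_2$ be the event that $Y_{j-1} \leq 2\xi_j$ for some $1 \leq j \leq n-L$. For such a $j$, both $Y_{j-1}$ and $Y_j$ are at most $\Theta_j = 1+2\xi_j+|\Delta_j|$, a variable with a finite second moment. We bound the contribution of each $j$ conditionally on $(\Delta_j,\xi_j)$.

If $j \leq n/2$, the steps after $j$ satisfy the constraints of $\calC$ with probability at most $C_a\Theta_j n^{-3/2}$. For the steps before $j$ we use that, for $z \geq 1$,
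\[
  \sum_{i \geq 0} \hP\Big( \min_{i' \leq i} Y_{i'} \geq 0, \ Y_i \leq z \Big) \leq C_a \min(z^2, xz).
\]
The first bound comes from \eqref{eqn:green}. The second comes from Fact~\ref{fct:ballot} and $\sum_{i \geq 1} \min(i^{-1/2},z^2i^{-3/2}) \leq Cz$. So the indices $j \leq n/2$ contribute at most $C_a\hE(\Theta_1^2 \min(\Theta_1/x,1))$ to $\bQ(E_2)$, and this tends to $0$.

If $j>n/2$, the reversed path $2a+Y_{n-i}-Y_n$ is non-negative up to time $i=n-j$, and ends below $2a+\Theta_j$. By Fact~\ref{fct:ballot}, this has probability at most $C_a \min(i^{-1/2},\Theta_j^2 i^{-3/2})$. Given the steps $j,\ldots,n$, the variable $Y_{j-1}$ must lie in a fixed subinterval of $[0,\Theta_j]$ of length at most $2a$. By \eqref{eqn:excursion}, the first $j-1$ steps thus contribute a factor at most $C_a x \Theta_j n^{-3/2}$. So these indices contribute at most
\[
  C_a \hE\Big( \Theta_1 \sum_{i \geq L} \min\big(i^{-1/2},\Theta_1^2 i^{-3/2}\big) \Big).
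\]
The variable inside is at most $C\Theta_1^2$ and tends to $0$ as $L \to \infty$. So $E_2$ is negligible.

\medskip
\emph{Step 3: only close relatives matter.} Condition on the spine and its siblings. By \eqref{eqn:tailMin}, on $\calC \setminus (E_1 \cup E_2)$, the probability that a sibling of one of $w_1,\ldots,w_{n-L}$ has a descendant contributing to $\Sigma$ is at most
\[
  C_a \sum_{j=1}^{n-L} (1+Y_{j-1}) e^{\xi_j - Y_{j-1}} \leq C_a \sum_{j=1}^{n-L} e^{-\rho_{j-1}/4} \leq C_a \sum_{i \geq L} e^{-i^{1/7}/4}.
\]
Outside a negligible event, $\Sigma$ is therefore equal to its part $\Sigma_L$ that comes from the descendants of $w_{n-L}$.

\medskip
\emph{Step 4: flattening the curve.} Let $t = \lfloor \sqrt{n} \rfloor$, and let $\calC'$ be the event that
\[
  x+S_j \geq 0 \ \text{ for } j \leq t, \qquad x+a+S_j \geq f_{n-L} \ \text{ for } t \leq j \leq n-L.
\]
Since $f$ is non-decreasing and $f_t \to 0$, for large $n$ the event $\calC'$ implies $Y_j \geq 0$ for all $j \leq n-L$. Conversely, if $L$ and then $n$ are large enough, $\calC \setminus E_1 \subset \calC'$. Indeed, $\rho_j \geq L^{1/7} \geq a$ for all $j \leq n-L$, and $\rho_j \geq m_{n-j} \geq f_{n-L}-f_j$ for $t \leq j \leq n-L$.

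We may thus restrict the integral in \eqref{eqn:spinal} to $\calC'$ and replace $\Sigma$ by $\Sigma_L$. The error has an upper limit that tends to $0$ as $L \to \infty$. By the Markov property at time $n-L$, the integral becomes
\[
  I = \frac{n^{3/2}}{x} \hE\big( \psi(Y_{n-L}) ; \calC' \big),
\]
where, with $y' = y-a-m_L$,
\[
  \psi(y) = \hE\bigg( e^{y'+S_L} \varphi(y'+S_L) \, \chi\Big( \sum_{|v|=L} \varphi(y'+V(v)) \Big) ; \ y + \min_{j \leq L}(S_j - f^L_j) \geq 0 \bigg).
\]
This function depends on $a$ and $L$, but not on $n$ or $x$. By dominated convergence, it is continuous outside a countable set. Also $\psi(y) \leq C\hP(S_L \leq 2a+m_L-y)$, so that $\sum_b (1+b)\sup_{[b,b+1]}\psi<\infty$.

\medskip
\emph{Step 5: existence of the limit.} Here $a$ and $L$ are fixed, and constants may depend on them. Let $m=n-L-t$ and
\[
  \Psi(z) = n^{3/2} \hE\Big( \psi(z+S_m) ; z+\min_{0 \leq j \leq m} S_j \geq 0 \Big).
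\]
By \eqref{eqn:excursion}, $\Psi(z) \leq C(1+z_+)$. By Fact~\ref{fct:Doney}, with \eqref{eqn:excursion} to control the large values of $z+S_m$, we have $\Psi(z)/z \to \int_0^\infty \psi\upsilon$ as $z \to \infty$ with $z=o(\sqrt n)$. Let $\tau$ now be the first time $j$ at which $x+S_j<0$. The Markov property at time $t$ gives
\[
  I = \frac1x \hE\big( \Psi(x+S_t+a-f_{n-L}) ; \tau>t \big).
\]
By \eqref{eqn:ballot} and \eqref{eqn:second},
\[
  \frac1x \hE\big( 1+x+S_t ; \ \tau>t, \ x+S_t \notin [\log^2 n, n^{9/20}] \big) \leq C\frac{\log^2 n}{\sqrt t} + C\frac{x+\sqrt t}{n^{9/20}} \longrightarrow 0.
\]
On the remaining event, the argument of $\Psi$ is equivalent to $x+S_t$, since $f_{n-L} = O(\log n)$. Finally, by optional stopping,
\[
  \hE(x+S_t;\tau>t) = x + \hE(|x+S_\tau|;\tau \leq t) = x+o(x).
\]
The last equality follows from Wald's identity and the elementary renewal theorem for the ladder heights. Thus $I \to \int_0^\infty \psi\upsilon$.

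Going back to \eqref{eqn:spinal} and letting $L \to \infty$, we see that the upper and lower limits of $T_nh(x)/(xe^{-x})$ differ by at most $Ce^{-a}$. As $a$ is arbitrary, this ratio has a limit $c'$, which is finite by \eqref{eqn:tail}.

\medskip
\emph{Step 6: the value of the limit, and general $h$.} In \eqref{eqn:martingale} with $h^u=h$, let $n \to \infty$ and then $k \to \infty$. We use \eqref{eqn:tail} for domination, together with $M_k \to \infty$ and $Z_k \to Z_\infty$, and obtain $\E(\Phi_n) \to \E(e^{-c'Z_\infty})$. By Fact~\ref{fct:Mallein}, this limit is also $\E(e^{-c(h)Z_\infty})$. Hence $c'=c(h)$.

Let now $h$ be any element of $\calH$. Choose continuous compactly supported functions $h_j$ with values in $[0,1)$ that increase to $h$, uniformly on compact sets. By \eqref{eqn:cross} and \e�ref{eqn:first}, for $x \geq a \geq 1$,
\[
  0 \leq \frac{T_nh(x)-T_nh_j(x)}{xe^{-x}} \leq Ce^{-a} \Big( 1 + \sum_{b \geq 0} (1+b)e^b \sup_{[b-a,b-a+1]} (h-h_j) \Big).
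\]
The right-hand side tends to $0$ as $j \to \infty$, then $a \to \infty$. So $T_nh(x)/(xe^{-x})$ converges to $\lim_j c(h_j)$. This limit equals $c(h)$ by monotone convergence, and it is finite by \eqref{eqn:tail}.
\end{proof}

\begin{thebibliography}{ABK15}

\bibitem[A{\"\i}d13]{Aid13}
E.~A{\"\i}d{\'e}kon.
\newblock Convergence in law of the minimum of a branching random walk.
\newblock {\em Ann. Probab.}, 41(3A):1362--1426, 2013.

\bibitem[ABK13]{ABK13}
L.-P. Arguin, A.~Bovier, and N.~Kistler.
\newblock An ergodic theorem for the frontier of branching {B}rownian motion.
\newblock {\em Electron. J. Probab.}, 18, no.~53, 2013.

\bibitem[ABK15]{ABK15}
L.-P. Arguin, A.~Bovier, and N.~Kistler.
\newblock An ergodic theorem for the extremal process of branching {B}rownian motion.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 51(2):557--569, 2015.

\bibitem[BRV12]{BRV12}
J.~Barral, R.~Rhodes, and V.~Vargas.
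\newblock Limiting laws of supercritical branching random walks.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 350(9-10):535--538, 2012.

\bibitem[CL26]{ChL26}
L.~Chataignier and L.~Luo.
\newblock Upper moderate deviation probabilities for the maximum of a branching random walk.
\newblock {\em arXiv:2601.08766}, 2026.

\bibitem[Che15]{Che15}
X.~Chen.
\newblock A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk.
\newblock {\em Adv. in Appl. Probab.}, 47(3):741--760, 2015.

\bibitem[DM16]{DeM16}
B.~Derrida and P.~Mottishaw.
\newblock On the genealogy of branching random walks and of directed polymers.
\newblock {\em arXiv:1607.06610}, 2016.

\bibitem[DS88]{DeS88}
B.~Derrida and H.~Spohn.
\newblock Polymers on disordered trees, spin glasses, and traveling waves.
\newblock {\em J. Statist. Phys.}, 51(5-6):817--840, 1988.

\bibitem[Don12]{Don12}
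R.~A. Doney.
\newblock Local behaviour of first passage probabilities.
\newblock {\em Probab. Theory Related Fields}, 152(3-4):559--588, 2012.

\bibitem[Fla25]{Fla25}
G.~Flath.
\newblock A simpler path to ergodic theorems for the frontier of branching {B}rownian motion.
\newblock Preprint, 2025.

\bibitem[Hu15]{Hu15}
Y.~Hu.
\newblock The almost sure limits of the minimal position and the additive martingale in a branching random walk.
\newblock {\em J. Theor. Probab.}, 28(2):467--487, 2015.

\bibitem[HS09]{HuS09}
Y.~Hu and Z.~Shi.
\newblock Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees.
\newblock {\em Ann. Probab.}, 37(2):742--789, 2009.

\bibitem[LS87]{LaS87}
S.~P. Lalley and T.~Sellke.
\newblock A conditional limit theorem for the frontier of a branching {B}rownian motion.
\newblock {\em Ann. Probab.}, 15(3):1052--1061, 1987.

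\bibitem[Lyo97]{Lyo97}
R.~Lyons.
\newblock A simple path to {B}iggins' martingale convergence for branching random walk.
\newblock In {\em Classical and modern branching processes}, volume~84 of {\em IMA Vol. Math. Appl.}, pages 217--221. Springer, New York, 1997.

\bibitem[Mad16]{Mad16}
T.~Madaule.
\newblock The tail distribution of the derivative martingale and the global minimum of the branching random walk.
\newblock {\em arXiv:1606.03211}, 2016.

\bibitem[Mad17]{Mad17}
T.~Madaule.
\newblock Convergence in law for the branching random walk seen from its tip.
\newblock {\em J. Theor. Probab.}, 30(1):27--63, 2017.

\bibitem[Mal16]{Mal16}
B.~Mallein.
\newblock Asymptotic of the maximal displacement in a branching random walk.
\newblock {\em Graduate J. Math.}, 1(2):92--104, 2016. arXiv:1605.08292.

\bibitem[Mal18]{Mal18}
B.~Mallein.
\newblock Genealogy of the extremal process of the branching random walk.
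\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 15, 2018. arXiv:1606.01748.

\bibitem[NS97]{NeS97}
C.~M. Newman and D.~L. Stein.
\newblock Metastate approach to thermodynamic chaos.
\newblock {\em Phys. Rev. E}, 55(5):5194--5211, 1997.

\bibitem[PY97]{PiY97}
J.~Pitman and M.~Yor.
\newblock The two-parameter {P}oisson--{D}irichlet distribution derived from a stable subordinator.
\newblock {\em Ann. Probab.}, 25(2):855--900, 1997.

\end{thebibliography}
\end{document}
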